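\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\IH}{\mathsf{IH}}
\newcommand{\cG}{\check G}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\ct}{\check{\mathfrak t}}
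\newcommand{\vac}{|0\rangle}

\begin{document}

\title[Quot spaces of principal bundles]{The intersection cohomology of Quot spaces of principal bundles as a Fock representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marian and Negu\c t made the cohomology of the Quot schemes of torsion quotients on a curve into a representation of a shifted Yangian, and found a basis for it. We extend both theorems from $GL_r$ and its standard representation to every connected reductive group and every representation $V$ of the dual group. Intersection cohomology takes the place of cohomology, and the Kostant--Whittaker reduction of the Weyl algebra of $V$ takes the place of the Yangian. A completion of this algebra contains a Heisenberg algebra whose Fock space is the intersection cohomology. We obtain formulas for multiplication by all characteristic classes, find all relations among our operators, and classify the cases in which a basis of Hecke operators commutes.
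\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quot spaces of principal bundles}

Let $C$ be a smooth connected complex projective curve of genus $g$, let $G$ be a connected reductive group, and let $\CP$ be a principal $G$-bundle on $C$. Fix a representation
$$V=V_{\nu_1}\oplus\dots\oplus V_{\nu_m},\qquad \dim V=r,$$
of the dual group $\cG$, where the $\nu_j$ are dominant coweights of $G$. For $\mathbf d=(d_1,\dots,d_m)$, the Beilinson--Drinfeld Grassmannian parametrizes effective divisors $D_j$ of degree $d_j$, together with a $G$-bundle $E$ identified with $\CP$ away from $\sum D_j$. Let $\quot_{\mathbf d}$ be the closure of the locus where $\sum D_j$ is reduced and $E$ is in relative position $\nu_j$ at each point of $D_j$. This is a projective variety, in general singular. We set
$$\quot_d=\bigsqcup_{d_1+\dots+d_m=d}\quot_{\mathbf d},\qquad \IH_d=IH^*(\quot_d),\qquad \IH=\bigoplus_{d\ge0}\IH_d,$$
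and write $\CE$ for the universal $G$-bundle on $\quot_d\times C$.

For $G=GL_r$ and $V=\BC^r$, the space $\quot_d$ is Grothendieck's scheme of colength $d$ subsheaves of the vector bundle $\CP$. In this case Marian and Negu\c t \cite{MN} proved that a shifted Yangian of $\mathfrak{sl}_2$ acts on $\IH$, and that $r$ commuting elements of it create a basis. Our purpose is to prove such theorems with no hypothesis on $G$, $V$ or $\CP$. Among the spaces covered are the symplectic Quot schemes of \cite{BDHW}, which correspond to $G=GSp_{2n}$.

We write $\fH_X$ for the cohomology of $X$, and $\delta\in\fH_{C\times C}$ for the diagonal class. Coefficients are complex, although the proofs of Theorems \ref{thm:action} and \ref{thm:basis} hold verbatim over $\mathbb Q$.

\subsection{The algebra and its action}\label{sub:algebra}

Let $\mathbf K=G[[t]]\rtimes\operatorname{Aut}\BC[[t]]$, the automorphism group of a pointed formal disc with a $G$-bundle. Then
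$$A:=H^*(B\mathbf K)=A_0[\hbar],\qquad A_0=H^*(BG),$$
where $\hbar$ is the first Chern class of the cotangent line. An element $p\in A$ gives classes $p(\CP)\in\fH_C$ and $p(\CE)\in\fH_{\quot_d\times C}$, with $\hbar$ going to $K_C$.

The local Hecke stack $\CH=[\mathbf K\backslash\Gr_G]$ classifies modifications $E\dashrightarrow E'$ at the origin of the disc. A representation $U$ of $\cG$ has a Satake sheaf $\CS_U$ on $\CH$, and we put
$$\kappa(U)=H^*(\CH,\CS_U).$$
This is an $A$-bimodule, with $A$ acting on the right through $E$ and on the left through $E'$. It is free of rank $\dim U$ as a right module. Convolution identifies $\kappa(U)\otimes_A\kappa(U')$ with $\kappa(U\otimes U')$, where in a product $\alpha\beta$ the modification carrying $\beta$ is performed first. A map of representations and its image under $\kappa$ will have the same name. In particular $\sigma$ denotes the exchange of two tensor factors; in general $\sigma(\beta\alpha)\neq\alpha\beta$.

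\begin{definition}
Give $M=V\oplus V^*$ the symplectic form with $\omega(v\otimes\xi)=\langle\xi,v\rangle$. The algebra $Y$ is the quotient of the tensor algebra of the $A$-bimodule $\kappa(M)$ by the relations
\begin{equation}\label{eq:def}
u-\sigma(u)=\hbar\,\omega(u),\qquad u\in\kappa(M\otimes M).
\end{equation}
\end{definition}

By a theorem of Bezrukavnikov and Finkelberg, $Y$ has a purely algebraic description as a Kostant--Whittaker reduction (Subsection \ref{sub:KW}). We grade $Y$ by \emph{charge}, which is $1$ on $\kappa(V)$ and $-1$ on $\kappa(V^*)$. Completing each graded piece along the filtration
$$F^nY=\sum_{2j+k\ge n}\hbar^j\kappa(M)^k$$
gives an algebra $\widehat Y$. We will see that $\{x,y\}=[x,y]/\hbar$ is well defined on $Y$ and on $\widehat Y$.

Following \cite{MN}, an \emph{action} on $\IH$ is an algebra homomorphism $\Phi$ to the even $\fH_C$-linear endomorphisms of $\fH_C\otimes\IH$, such that $\Phi(\hbar)=K_C$ and
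\begin{equation}\label{eq:action}
[\Phi_1(x),\Phi_2(y)]=-\delta\cdot\Phi(\{x,y\})\qquad\text{on }\fH_{C\times C}\otimes\IH.
\end{equation}
The subscript records the copy of $C$ that an operator uses.

\begin{theorem}\label{thm:action}
For all $C$, $G$, $\CP$ and $V$, the algebras $Y\subset\widehat Y$ act on $\IH$. An element $p\in A$ acts as multiplication by $p(\CE)$. The elements of $\kappa(V)$ and $\kappa(V^*)$ act by the Hecke operators \eqref{eq:Phi}, which respectively raise and lower $d$ by one.
\end{theorem}

\subsection{A basis and a Heisenberg algebra}

Let $\vac=1\in\IH_0$. For $\gamma\in\fH_{C^d}$, we write $x_1\cdots x_d(\gamma)$ for the endomorphism $\int_{C^d}\gamma\cdot\Phi_1(x_1)\cdots\Phi_d(x_d)$ of $\IH$. We denote the Kronecker symbol by $\chi_{kl}$.

\begin{theorem}\label{thm:basis}
Let $\alpha_1,\dots,\alpha_r$ be any homogeneous basis of the right $A$-module $\kappa(V)$.
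\begin{enumerate}
\item The classes
$$\alpha_{k_1}\cdots\alpha_{k_d}(\gamma)\vac,\qquad r\ge k_1\ge\dots\ge k_d\ge1,$$
form a basis of $\IH_d$. Here $\gamma$ runs over a basis of the classes in $\fH_{C^d}$ invariant under the stabilizer of $(k_1,\dots,k_d)$ in $S_d$.
\item There are $a_k,b_k\in\widehat Y$, of charges $1$ and $-1$, with $a_k\equiv\alpha_k$ modulo $F^2$ and
$$[\Phi_1(a_k),\Phi_2(a_l)]=[\Phi_1(b_k),\Phi_2(b_l)]=0,\qquad[\Phi_1(b_k),\Phi_2(a_l)]=\chi_{kl}\,\delta.$$
They identify $\IH$ with the Fock space $\Sym(\fH_C\otimes V)$. In particular, $\IH$ is irreducible under the operators $x(\gamma)$ with $x\in Y$ and $\gamma\in\fH_C$.
\end{enumerate}
\end{theorem}

Symmetric powers follow the sign rule. If $\sum_kz^{2n_k}$ is the sum of the intersection Poincar\'e polynomials of the Schubert varieties $\overline\Gr_{\nu_j}$, then counting the basis gives
\begin{equation}\label{eq:poincare}
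\sum_{d,i}t^dz^i\dim IH^i(\quot_d)=\prod_{k=1}^r\frac{(1+tz^{2n_k+1})^{2g}}{(1-tz^{2n_k})(1-tz^{2n_k+2})}.
\end{equation}

\subsection{Multiplication operators and relations}

In Subsection \ref{sub:center} we construct an explicit $\BC[\hbar]$-algebra homomorphism $\zeta$ from $A$ to the center of $Y$, using the moment map of $M$. It has the form of a finite sum
$$\zeta(p)=p+\sum_{n\ge1}\zeta_n(p),\qquad\zeta_n(p)\in\kappa(V)^n\kappa(V^*)^n.$$

\begin{proposition}\label{prop:mult}
For every $p\in A$, multiplication by $p(\CE)$ is the operator
\begin{equation}\label{eq:mult}
p(\CP)-\sum_{n\ge1}\Phi(\zeta_n(p)).
\end{equation}
Moreover, every element of $\widehat Y$ has a unique expansion $\sum\zeta(p_{IJ})a^Ib^J$ over multi-indices $I,J$, with $p_{IJ}\in A_0[[\hbar]]$. It acts by zero if and only if $p_{IJ}(\CP)=0$ for all $I,J$.
\end{proposition}

\subsection{The Yangian and commuting Hecke operators}

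The next statement shows that Theorems \ref{thm:action} and \ref{thm:basis} contain the two main theorems of \cite{MN}.

\begin{proposition}\label{prop:yangian}
Let $G=GL_r$ and $V=\BC^r$. Then $Y$ has generators $e_k,f_k,m_i$ over $\BC[\hbar]$ which satisfy the relations of the shifted Yangian $Y^r_\hbar(\mathfrak{sl}_2)$ and act by the operators of the same names in \cite{MN}. The commuting operators of \cite{MN} come from a basis of $\kappa(V)$ whose elements commute in $Y$.
\end{proposition}

In this case, then, commuting creation operators exist already in $\kappa(V)$. One may ask for the same in general. The answer is that the example of Marian and Negu\c t is essentially the only one.

\begin{theorem}\label{thm:classification}
Fix $C$ and $\CP$, and suppose that $\cg=\operatorname{Lie}\cG$ acts faithfully on $V$. There is a homogeneous basis of $\kappa(V)$ with $[\Phi_1(\alpha_k),\Phi_2(\alpha_l)]=0$ for all $k,l$ if and only if
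$$V=V_1\oplus\dots\oplus V_n\oplus V',\qquad\cg=\mathfrak{gl}(V_1)\oplus\dots\oplus\mathfrak{gl}(V_n)\oplus\mathfrak a,$$
where $\mathfrak a\subset\mathfrak{gl}(V')$ is abelian.
\end{theorem}

\subsection{Context and previous work}

The model for results of this kind is the Heisenberg action of Grojnowski and Nakajima \cite{Gro,Nak}. The theorems of \cite{MN} were extended to hyperquot schemes and shifted Yangians of $\mathfrak{sl}_{n+1}$ by Kaushik \cite{Kau}. Jindal and Lim \cite{JL} constructed an action of a doubled cohomological Hall algebra on the virtual homology of Quot schemes with quotients of any rank. They also found a basis of ordered monomials in the punctual case, and described the torsion Hall algebra as the symmetric algebra of a Yang--Baxter operator. The creation part of \eqref{eq:def} has the same shape. These works concern coherent sheaves, whereas we change the structure group. We do not discuss quotients of positive rank, Chow groups or singular curves.

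Spaces like $\quot_d$ and their intersection complexes are familiar from the theory of $L$-monoids \cite{BNS}. Formula \eqref{eq:poincare} by itself follows from the geometric Satake equivalence \cite{MV}; our contribution is the action and its consequences. The idea that a local algebra quantized by loop rotation should act on global cohomology, with commutators given by its Poisson bracket, appears in relative Langlands duality \cite{BZSV}. It is developed for period integrals by Liu and Wang \cite{LW}; see also \cite{Liu,Wang}. Lemma \ref{lem:key} is a commutator relation of this type, which we prove directly. Finally, Kalmykov \cite{Kal} related shifted Yangians of $\mathfrak{sl}_2$ to Kostant--Whittaker reduction for $\mathfrak{gl}_r$ through degenerate affine Hecke algebras. The algebra in Section \ref{sec:GL} rests on the same mechanism.

\section{The geometry of Hecke modifications}

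\subsection{Satake sheaves}

For a finite set $I$, let $\Hk_I$ be the stack of modifications $E\dashrightarrow E'$ of $G$-bundles on $C$ at points $(x_i)\in C^I$. For $G=\mathbb G_m$, the coweight $1$ corresponds to $E'=E(-x)$. We use the geometric Satake equivalence in the following form (\cite{MV}, \cite[Th\'eor\`eme 1.17]{Laf}). Each representation $W$ of $\cG^I$ determines, functorially, a complex $\CS_{I,W}$ on $\Hk_I$ with three properties.

\begin{itemize}
\item[(S1)] It is universally locally acyclic, with proper support, over $\mathrm{Bun}_G\times C^I$. For $W=\boxtimes W_i$ it is, up to shift, the intermediate extension of $\boxtimes\CS_{W_i}$ from the locus of distinct points.
\item[(S2)] A map $\phi:I\to J$ induces $C^J\to C^I$ and $\cG^J\to\cG^I$. The pullback of $\CS_{I,W}$ is $\CS_{J,W^\phi}$, where $W^\phi$ is the restriction of $W$. This is compatible with composition of maps.
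\item[(S3)] Under composition of modifications, the direct image of $\CS_{I,W}\boxtimes\CS_{J,W'}$ is $\CS_{I\sqcup J,W\boxtimes W'}$. This is associative and compatible with (S2).
\end{itemize}

The isomorphisms in (S3), and those in (S2) for bijections, extend the evident ones over distinct points. As usual, we reverse the parity of sheaves on the components of $\Gr_G$ whose Schubert varieties have odd dimension. This is the sign change in the commutativity constraint of \cite{MV}, and it makes $H^*(\Gr_G,\CS_U)=U$ and $\kappa(U)$ purely even. The freeness and multiplicativity of $\kappa$ stated in Subsection \ref{sub:algebra} then follow from the Leray--Hirsch theorem.

\subsection{Convolution with a class}

Let $\Gr_I$ be the fiber of $\Hk_I$ where the first bundle is $\CP$, and consider the $\fH_{C^I}$-module
$$F_I(W)=H^*(\Gr_I,\CS_{I,W}).$$
We write $U_i$ for a representation $U$ of the $i$-th factor of $\cG^I$. Tensor products that differ only in the order of their factors will be identified.

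Let $\alpha\in\kappa(U)$. Pull back a class in $F_I(W)$ to the space of chains $\CP\dashrightarrow E\dashrightarrow E'$ whose second step takes place at $x_i$, and multiply by the pullback of $\alpha$. By (S2) and (S3), this defines an even $\fH_{C^I}$-linear map
$$\alpha^{(i)}:F_I(W)\to F_I(U_i\otimes W).$$
It is natural in $U$ and $W$, commutes with the pullbacks (S2), and satisfies $\alpha^{(i)}\beta^{(i)}=(\alpha\beta)^{(i)}$. For $p\in A$, the map $p^{(i)}$ is multiplication by the characteristic class $p$ of the modified bundle at $x_i$.

\begin{lemma}\label{lem:free}
Let $I=\{1,\dots,n\}$ and $W=\boxtimes W_i$. As each $\beta_i$ runs over a homogeneous basis of $\kappa(W_i)$, the classes $\beta_1^{(1)}\cdots\beta_n^{(n)}\cdot1$ form a basis of $F_I(W)$ over $\fH_{C^I}$. For every $W$ and every $\phi:I\to J$, pullback induces an isomorphism
$$\fH_{C^J}\otimes_{\fH_{C^I}}F_I(W)\cong F_J(W^\phi).$$
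\end{lemma}

\begin{proof}
The given classes define a morphism from a sum of shifted constant sheaves on $C^I$ to the direct image of $\CS_{I,W}$. By the K\"unneth formula, it is an isomorphism on the stalk at a tuple of distinct points. By (S1) the direct image has locally constant cohomology sheaves, so the morphism is an isomorphism everywhere. This proves the first claim. The second follows by proper base change, since every $W$ is a sum of external products.
\end{proof}

For $i\ne j$, let $\Delta_{ij}^*$ be restriction to $\{x_i=x_j\}$. Let $\Delta_{ij*}$ be the Gysin map in the opposite direction, defined by cup product with the Thom class. By the lemma, both are obtained from the corresponding maps for powers of $C$ by tensoring with a free module. Hence Gysin maps compose as usual, commute with restriction to transversal diagonals, and satisfy $\Delta_{ij}^*\Delta_{ij*}=-K_i$, where $K_i$ is the canonical class of the $i$-th factor. Also, an $\fH_{C^I}$-linear operator that commutes with restrictions commutes with Gysin maps. We abbreviate
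$$\delta_{ij}\cdot T=\Delta_{ij*}\,T\,\Delta_{ij}^*\quad(i\ne j),\qquad\delta_{ii}\cdot T=-K_iT.$$

\subsection{Two colliding modifications}

The main geometric input is that the commutator of two convolutions on $C$ is determined by a computation on the formal disc.

\begin{lemma}\label{lem:key}
For $\alpha\in\kappa(U)$ and $\beta\in\kappa(U')$, there is a unique $R(\alpha,\beta)\in\kappa(U\otimes U')$ with
$$\alpha\beta-\sigma(\beta\alpha)=\hbar\,R(\alpha,\beta).$$
For all $i,j\in I$, we have the following equality of maps $F_I(W)\to F_I(U_i\otimes U'_j\otimes W)$:
\begin{equation}\label{eq:key}
\alpha^{(i)}\beta^{(j)}-\beta^{(j)}\alpha^{(i)}=-\delta_{ij}\cdot R(\alpha,\beta)^{(i)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $K_C$ is nilpotent, we cannot divide by it on $C$. We work instead over the stack $\mathfrak M$ of formal neighborhoods of ordered pairs of points on smooth curves, equipped with a $G$-bundle.

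Explicitly, for $(x_1,x_2)\in\mathbb A^2$ let $O$ be the completion of $\BC[t]$ along $q=(t-x_1)(t-x_2)$. Consider the groupoid over $\mathbb A^2$ whose arrows out of $(x_1,x_2)$ consist of a new coordinate $\varphi\in O$ and an element of $G(O)$, the target being $(\varphi(x_1),\varphi(x_2))$. Its quotient is $\mathfrak M$. Modulo $q^n$, with $n\ge2$, the coordinate ranges over an open subset of a vector bundle on $\mathbb A^2$, and the second datum over a smooth group scheme. So the truncated groupoid is smooth of finite type. The groupoid acts on the two-point Beilinson--Drinfeld Grassmannian of $\mathbb A^1$, and on the two convolution Grassmannians in which the modifications at $x_1$ and $x_2$ are performed in a specified order. On the supports of our sheaves it acts through a truncation, and we form all quotients at such a level.

Let $\CH_2\to\mathfrak M$ be the quotient of the two-point Grassmannian. Each of the two convolution stacks maps to $\CH\times\CH$ by recording its two steps, and maps properly to $\CH_2$. The two direct images of $\CS_U\boxtimes\CS_{U'}$ are the same intermediate extension $\CS$. Pulling back $\alpha\boxtimes\beta$ therefore gives two classes
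$$\xi,\xi'\in H^*(\CH_2,\CS),$$
where $\beta$ comes first in $\xi$ and second in $\xi'$. They agree over $x_1\ne x_2$, where all three stacks are $\CH\times\CH$.

The complement $x_1=x_2$ is a smooth divisor $B\mathbf K\subset\mathfrak M$. Its normal bundle is the tangent line, of class $-\hbar$. Over it, $(\CH_2,\CS)$ restricts to $(\CH,\CS_{U\otimes U'})$. The classes $\xi$ and $\xi'$ restrict to $\alpha\beta$ and $\sigma(\beta\alpha)$, by the definition of the commutativity constraint through fusion. As $\CS$ is locally acyclic over $\mathfrak M$, the Thom class identifies $\kappa(U\otimes U')$ with the cohomology of $\CS$ supported over this divisor. Thus
\begin{equation}\label{eq:universal}
\xi-\xi'=-\Delta_*R\qquad\text{for some }R\in\kappa(U\otimes U').
\end{equation}
Restricting to the divisor gives $\alpha\beta-\sigma(\beta\alpha)=\hbar R$. This determines $R$, because $\kappa(U\otimes U')$ is free over $A$. It also proves \eqref{eq:key} for $i=j$.

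For $i\ne j$, consider the chains $\CP\dashrightarrow E\dashrightarrow E''$ whose first step lies in $\Gr_I$ and whose second step takes place at $x_i,x_j$. The second step gives a map to $\CH_2$. By (S3), the two terms on the left of \eqref{eq:key} are multiplication by the pullbacks of $\xi$ and $\xi'$. The Thom class of $B\mathbf K$ pulls back to that of $\{x_i=x_j\}$. Hence \eqref{eq:universal} pulls back to \eqref{eq:key}.
\end{proof}

In particular, modulo $\hbar$ the two actions of $A$ on $\kappa(U)$ agree, and $\kappa/\hbar$ is a symmetric monoidal functor to free $A_0$-modules.

\subsection{Intersection cohomology}

Write $[d]=\{1,\dots,d\}$. By (S2), the group $S_d$ acts on $F_{[d]}(V^{\boxtimes d})$.

\begin{lemma}\label{lem:IH}
We have $\IH_d=F_{[d]}(V^{\boxtimes d})^{S_d}$.
\end{lemma}

\begin{proof}
Expanding $V^{\boxtimes d}$, the right side is the sum over $\mathbf d$ of the $\prod S_{d_j}$-invariants in $F_{[d]}(W)$, for $W=\boxtimes_jV_{\nu_j}^{\boxtimes d_j}$. By (S1), $\CS_{[d],W}$ is a shifted intersection complex on $\Gr_{[d]}$. Its support is finite over $\quot_{\mathbf d}$, and is generically a $\prod S_{d_j}$-torsor. Finite direct images commute with intermediate extension. The invariant part of the direct image is therefore the intermediate extension of the constant sheaf. Our parity convention ensures that no sign character occurs.
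\end{proof}

\section{The action}

\subsection{Normal ordering in $Y$}

Let $\CD$ be the Weyl algebra of $V$. It is generated over $\BC[\hbar]$ by $M$, with $[y,y']=\hbar\,\omega(y\otimes y')$. Monoidal functors preserve duals, so $\omega$ pairs $\kappa(V)/\hbar$ perfectly with $\kappa(V^*)/\hbar$. Given the basis $\alpha_k$, choose a homogeneous basis $\beta_k$ of $\kappa(V^*)$ with $\omega(\alpha_k\beta_l)\equiv\chi_{kl}$ modulo $\hbar$.

\begin{lemma}\label{lem:PBW}
We have $Y=\bigoplus_{m,n}\kappa(\Sym^mV\otimes\Sym^nV^*)$, and the ordered monomials $\alpha^I\beta^J$ form a basis of $Y$ over $A$. The algebra $Y/\hbar$ is commutative. For $\alpha,\beta\in\kappa(M)$ and $p\in A$,
\begin{equation}\label{eq:bracket}
\{\alpha,\beta\}=R(\alpha,\beta)+\omega(\sigma(\beta\alpha)),\qquad\{p,\alpha\}=R(p,\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Temporarily call the parameter of $\CD$ by the name $\hbar'$. Since $\kappa$ is exact and monoidal, $Y=\kappa(\CD)/(\hbar-\hbar')$. Normal ordering gives an isomorphism of representations $\CD=\Sym V\otimes\Sym V^*\otimes\BC[\hbar']$, whence the decomposition. Each summand is a graded free $A$-module of finite rank. The monomials form a basis of it modulo $\hbar$, hence a basis. Finally, write
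$$\alpha\beta-\beta\alpha=(\alpha\beta-\sigma(\beta\alpha))+(\sigma(\beta\alpha)-\beta\alpha)$$
and apply Lemma \ref{lem:key} and \eqref{eq:def}. This gives the first formula in \eqref{eq:bracket}, and the second is the definition of $R(p,\alpha)$. So all generators commute modulo $\hbar$.
\end{proof}

Normal ordering in $\CD$ is homogeneous when $M$ has degree one and $\hbar$ has degree two. Hence $F^nY$ is spanned over $A_0$ by the $\hbar^j\alpha^I\beta^J$ with $2j+|I|+|J|\ge n$. It follows that $\{F^m,F^n\}\subset F^{m+n-2}$, so the bracket extends to $\widehat Y$. By \eqref{eq:bracket}, we also have
\begin{equation}\label{eq:gr}
\operatorname{gr}_FY\cong A_0\otimes\CD.
\end{equation}

\subsection{Creating and removing a point}

We now allow some of the points to remain labelled, and set
$$\BF_I(W)=\bigoplus_{d\ge0}F_{I\sqcup[d]}(W\boxtimes V^{\boxtimes d})^{S_d}.$$
For the trivial representation, Lemmas \ref{lem:free} and \ref{lem:IH} give $\BF_I(\BC)=\fH_{C^I}\otimes\IH$. The operators $\alpha^{(i)}$ with $i\in I$ act on these spaces, and Lemma \ref{lem:key} still holds. Define
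$$\theta_i:\BF_I(M_i\otimes W)\to\BF_I(W),\qquad
\theta_i=\begin{cases}\sum_{k\in[d+1]}\Delta_{ik*}&\text{on the summand }V_i,\\[2pt]\ev\circ\Delta_{ik}^*\quad(k\in[d])&\text{on the summand }V_i^*.\end{cases}$$
In the first line the $d$ old points are labelled by $[d+1]\setminus\{k\}$, and $V_i$ is viewed as the restriction of $V_k$ to $x_k=x_i$. In the second line $\ev$ contracts $V_i^*$ with the restriction of $V_k$, and the map is zero for $d=0$. By $S_d$-invariance, none of the choices of labels matters.

The maps $\theta_i$ are $\fH_{C^I}$-linear and natural in $W$. They commute with pullbacks in $I$ by transversality. They commute with all $\alpha^{(j)}$, because the latter commute with restrictions, Gysin maps and maps of representations.

\begin{lemma}\label{lem:CCR}
Let $i,j\in I$, possibly equal. On $\BF_I(M_i\otimes M_j\otimes W)$, with $\theta_i$ using the first copy of $M$ and $\theta_j$ the second, we have
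$$\theta_i\theta_j-\theta_j\theta_i=-\delta_{ij}\cdot\omega.$$
\end{lemma}

\begin{proof}
On $V_i\otimes V_j$, both products are the sum over $k\ne l$ in $[d+2]$ of the Gysin maps of $\{x_k=x_i,\ x_l=x_j\}$. On $V_i^*\otimes V_j^*$, the two products differ by a transposition of labels in $[d]$, so they agree on invariants.

On $V_i^*\otimes V_j$, we have $\theta_i\theta_j=\sum_l\ev\Delta_{ik}^*\Delta_{jl*}$ for a fixed $k\in[d+1]$. For $l\ne k$ the two diagonals are transversal, and these terms add up to $\theta_j\theta_i$. The term $l=k$ equals $\delta_{ij}\cdot\ev$. This follows from transversality if $i\ne j$, and from the self-intersection formula if $i=j$. Since $\omega=-\ev$ on $V^*\otimes V$, the claim holds on this summand. The last summand follows by antisymmetry.
\end{proof}

\subsection{The proof of Theorem \ref{thm:action}}

On $\BF_{\{1\}}(\BC)=\fH_C\otimes\IH$, define
\begin{equation}\label{eq:Phi}
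\Phi(p)=p^{(1)}\quad(p\in A),\qquad\Phi(\alpha)=\theta_1\,\alpha^{(1)}\quad(\alpha\in\kappa(M)).
\end{equation}
Since $\theta_1$ commutes with convolutions, this is a map of $A$-bimodules, and it extends to the tensor algebra. On $u\in\kappa(M\otimes M)$ the extension is $\theta_1\theta_1u^{(1)}$. Replacing $u$ by $\sigma(u)$ exchanges the copies of $M$ used by the two maps $\theta_1$. Lemma \ref{lem:CCR} with $i=j$ thus gives
$$\Phi(u)-\Phi(\sigma(u))=K_C\,\Phi(\omega(u)).$$
Hence $\Phi$ descends to $Y$.

For $\alpha,\beta\in\kappa(M)$, Lemmas \ref{lem:key} and \ref{lem:CCR} give
\begin{align*}
[\Phi_1(\alpha),\Phi_2(\beta)]
&=\theta_1\theta_2\big(\alpha^{(1)}\beta^{(2)}-\beta^{(2)}\alpha^{(1)}\big)+(\theta_1\theta_2-\theta_2\theta_1)\beta^{(2)}\alpha^{(1)}\\
&=-\delta\cdot\Phi\big(R(\alpha,\beta)+\omega(\sigma(\beta\alpha))\big).
\end{align*}
By \eqref{eq:bracket}, this is \eqref{eq:action}. If $\alpha$ is replaced by $p\in A$, the same computation applies without $\theta_1$ and without the second summand. Two elements of $A$ clearly give commuting operators. Both sides of \eqref{eq:action} obey the Leibniz rule in each variable, because $\delta\Phi_1=\delta\Phi_2$. So \eqref{eq:action} holds on all of $Y$.

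Finally, $\hbar^j\alpha^I\beta^Jp$ kills $\IH_d$ as soon as $j\ge2$ or $|J|>d$. For a fixed charge and a fixed $d$, the subspace $F^nY$ therefore acts by zero when $n$ is large. The action thus extends to $\widehat Y$. \qed

\section{The proof of Theorem \ref{thm:basis}}

\subsection{Ordered monomials}

By Lemma \ref{lem:free}, the classes $\alpha_{k_1}^{(1)}\cdots\alpha_{k_d}^{(d)}\cdot1$, with arbitrary indices, form a basis of $F_{[d]}(V^{\boxtimes d})$ over $\fH_{C^d}$. Filter this module by the degree of the coefficients in $\fH_{C^d}$. By Lemma \ref{lem:key}, reordering the convolutions changes a basis vector by multiples of diagonal classes. The associated graded representation of $S_d$ is therefore $(\fH_C\otimes\BC^r)^{\otimes d}$, with the permutation action.

Now move all maps $\theta_i$ to the left in $\Phi_1(\alpha_{k_1})\cdots\Phi_d(\alpha_{k_d})\vac$. Their product is the sum over $w\in S_d$ of the Gysin maps of the graphs of $w$ in $C^d\times C^d$. Integrating over the labelled points gives
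$$\alpha_{k_1}\cdots\alpha_{k_d}(\gamma)\vac=\sum_{w\in S_d}w\Big(\gamma\cdot\alpha_{k_1}^{(1)}\cdots\alpha_{k_d}^{(d)}\cdot1\Big).$$
We may take the classes $\gamma$ homogeneous. The leading terms of the vectors listed in part (1) then form a basis of $\Sym^d(\fH_C\otimes\BC^r)$. Taking invariants is exact, so part (1) follows from Lemma \ref{lem:IH}.

\subsection{Heisenberg generators}

We use the standard proof of the formal quantum Darboux theorem (compare \cite{Fed}). Start with $(y_1,\dots,y_{2r})=(\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r)$, and let $(\omega_{ij})$ be the standard symplectic matrix. By \eqref{eq:bracket}, the condition
\begin{equation}\label{eq:darboux}
\varepsilon_{ij}:=\{y_i,y_j\}-\omega_{ij}\in F^nY
\end{equation}
holds for $n=2$.

Suppose that it holds for some $n\ge2$. Let $D_i$ be the derivation of \eqref{eq:gr} induced by $\{y_i,-\}$. On normally ordered monomials, the $D_i$ are, up to sign and order, the partial derivatives in the $2r$ generators of $\CD$. The Jacobi identity gives
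$$D_i\varepsilon_{jk}+D_j\varepsilon_{ki}+D_k\varepsilon_{ij}=0\qquad\text{in }\operatorname{gr}^{n-1}_FY.$$
By the polynomial Poincar\'e lemma over $A_0[\hbar]$, there are $\eta_i\in F^{n+1}Y$ with $\varepsilon_{ij}=D_i\eta_j-D_j\eta_i$ in $\operatorname{gr}^n_FY$. We may take $\eta_i$ of the same charge as $y_i$. Since $\{\eta_i,\eta_j\}\in F^{2n}Y$, the elements $y_i-\eta_i$ satisfy \eqref{eq:darboux} for $n+1$.

In the limit we obtain $a_k,b_k\in\widehat Y$ with
$$\{a_k,a_l\}=\{b_k,b_l\}=0,\qquad\{a_k,b_l\}=\chi_{kl}.$$
Formula \eqref{eq:action} turns these into the relations of part (2). By Poincar\'e duality on $C$, the operators $a_k(\gamma)$ and $b_k(\gamma)$ define a representation of the Heisenberg superalgebra of $\fH_C\otimes\BC^r$. The $b_k(\gamma)$ kill $\vac$, as they lower $d$. The Fock representation is irreducible, so it embeds in $\IH$. By part (1) the dimensions agree for each $d$, so the embedding is an isomorphism. On any given vector, $a_k$ and $b_k$ act as suitable elements of $Y$, and this gives the last assertion. \qed

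\section{Multiplication formulas}

\subsection{Kostant--Whittaker reduction}\label{sub:KW}

Let $\mathcal U_\hbar$ be generated over $\BC[\hbar]$ by $\cg$, with relations $xy-yx=\hbar[x,y]$. The Harish-Chandra isomorphism identifies its center with $A$. Let $\check N\subset\cG$ be a maximal unipotent subgroup and $\psi$ a nondegenerate character of its Lie algebra. Let $Q$ be the quotient of $\mathcal U_\hbar$ by the left ideal generated by the elements $n-\psi(n)$. The algebra $\mathcal U_\hbar$ acts on $U\otimes Q$ by
$$x(u\otimes f)=\hbar\,xu\otimes f+u\otimes xf.$$
Bezrukavnikov and Finkelberg \cite{BF} prove that there is an isomorphism of monoidal functors to $A$-bimodules
\begin{equation}\label{eq:BF}
\kappa(U)\cong(U\otimes Q)^{\check N}.
\end{equation}
On the right side, $A$ acts on the left through the action just defined, and on the right through $Q$. The product is $(\sum u\otimes f)\beta=\sum u\otimes f\beta$. Consequently,
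\begin{equation}\label{eq:reduction}
Y=(\CD\otimes_{\BC[\hbar]}Q)^{\check N}
\end{equation}
is the Hamiltonian reduction at $\psi$ of the smash product $\CD\rtimes\mathcal U_\hbar$.

We record two consequences for later use. Identify $\cg$ with its dual by a nondegenerate invariant form. By Kostant's theorems \cite{Kos1,Kos2}, $\operatorname{Spec}A_0$ is a slice $\mathfrak s\subset\cg$ consisting of regular elements, and $\kappa(U)/\hbar$ is the module of polynomial maps $\mathfrak s\to U$. Moreover, for free homogeneous generators $p_1,\dots,p_\ell$ of $A_0$, the differentials $dp_k(s)$ form a basis of the centralizer of $s$. Expanding the left action to first order in $\hbar$ gives
\begin{equation}\label{eq:classical}
\{p,\alpha\}(s)=dp(s)\cdot\alpha(s).
\end{equation}

Next, let $c\in A_0$ be half the quadratic form, and let $X=\{c,-\}$. This is a bimodule endomorphism of $\kappa(U)$, natural in $U$, and it vanishes on $A$. On $\kappa(U\otimes U')$ it splits as $X_1+X_2$, according to the two factors. Let $x_a,x^a$ be dual bases of $\cg$ and $\Omega=\sum x_a\otimes x^a$. Then
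\begin{equation}\label{eq:casimir}
X_1\sigma-\sigma X_2=\hbar\,\Omega\,\sigma\qquad\text{as maps }\kappa(U'\otimes U)\to\kappa(U\otimes U').
\end{equation}
Indeed, $c$ is $\frac12\sum x_ax^a$ up to a multiple of $\hbar^2$. So $X=\Omega_{U,Q}+\hbar c_U$ on $U\otimes Q$, where $c_U$ is the action of $\frac12\sum x_ax^a$ on $U$. The formula for the product gives
$$X_1=\Omega_{U,Q}+\hbar\,\Omega_{U,U'}+\hbar c_U,\qquad X_2=\Omega_{U',Q}+\hbar c_{U'}\qquad\text{on }U\otimes U'\otimes Q,$$
and \eqref{eq:casimir} follows.

\subsection{Central elements and the proof of Proposition \ref{prop:mult}}\label{sub:center}

For dual bases $v_i,\xi_i$ of $V,V^*$, put $J(x)=-\sum_i(xv_i)\xi_i\in\CD$. The map $J$ is equivariant, and $[J(x),y]=\hbar\,x(y)$ for $y\in\CD$. Hence $x\mapsto x-J(x)$ defines a homomorphism from $\mathcal U_\hbar$ to the centralizer of $\CD$ in $\CD\rtimes\mathcal U_\hbar$. Its image generates the smash product together with $\CD$. It therefore takes $A$ to the center, and by \eqref{eq:reduction} it induces a homomorphism $\zeta$ from $A$ to the center of $Y$.

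Modulo the left ideal $\CD V^*\otimes\mathcal U_\hbar$, our homomorphism is the identity of $\mathcal U_\hbar$. Since $\zeta(p)$ has charge zero, it has the form announced in the introduction. In particular, $\Phi(\zeta(p))\vac=p(\CP)\vac$. By \eqref{eq:action}, $\Phi(\zeta(p))$ commutes with all the operators $x(\gamma)$, and these generate $\IH$ from $\vac$. Thus $\Phi(\zeta(p))=p(\CP)$, which is \eqref{eq:mult}.

The elements $\zeta(p)a^Ib^J$ and $p\,\alpha^I\beta^J$ have the same leading term in \eqref{eq:gr}. This gives the existence and uniqueness of the expansion. The corresponding operator is $\sum p_{IJ}(\CP)\Phi(a)^I\Phi(b)^J$. Expand it in the K\"unneth components of $\Phi(a_k)$ and $\Phi(b_k)$, using a homogeneous basis of $\fH_C$. The result is a normally ordered series, in which the coefficient of $a(\mathrm{pt})^Ib(\mathrm{pt})^J$ is $p_{IJ}(\CP)$. A normally ordered series acts by zero on Fock space only if all its coefficients vanish. This proves the last claim. \qed

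\section{Vector bundles and the Yangian}\label{sec:GL}

In this section we prove Proposition \ref{prop:yangian}. Let $G=GL_r$ and $V=\BC^r$, and use the trace form on $\cg$.

\subsection{The generators}

The sheaf $\CS_V$ is constant on the stack of colength one inclusions $E'\subset E$. Let $L=E/E'$, let $\lambda=c_1(L)$, and let $\CG$ be the kernel of $E_x\to L$. The sheaf $\CS_{V^*}$ is constant on the same stack, with the roles of the two bundles exchanged. Put
$$e_k=\lambda^k\in\kappa(V),\qquad f_k=\lambda^k\in\kappa(V^*),\qquad m(z)=\sum_{i=0}^r(-1)^im_iz^{r-i},$$
where $m_i\in A_0$ is the $i$-th Chern class. These elements generate $Y$ over $\BC[\hbar]$. We write $c(-,z)$ for the Chern polynomial corresponding to $m(z)$, and we view $\lambda$ as a bimodule endomorphism. The bundle $E'_x$ is an extension of $\CG$ by the product of $L$ and the cotangent line. Thus, for $\alpha\in\kappa(V)$ and $\beta\in\kappa(V^*)$,
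\begin{equation}\label{eq:me}
m(z)\,\alpha=\Big(\frac{z-\lambda-\hbar}{z-\lambda}\,\alpha\Big)m(z),\qquad
\beta\,m(z)=m(z)\Big(\frac{z-\lambda-\hbar}{z-\lambda}\,\beta\Big).
\end{equation}
These are the relations of \cite{MN} between $m$ and $e,f$. They imply that $X=\lambda+\hbar/2$ on $\kappa(V)$ and $X=-\lambda-\hbar/2$ on $\kappa(V^*)$.

The morphism $\CS_{V^*\otimes V}\to\CS_\BC$ is unique up to scale. We identify $\CS_{V^*}$ with the constant sheaf in such a way that $\ev$ restricts to the chains $E\supset E'\subset E$ and integrates over $E'$. Then
$$\ev(f_le_k)=s_{k+l},\qquad\text{where}\quad\sum_{n\ge0}s_nz^{-n-1}=\frac1{m(z)}.$$

The group $F_{[d]}(V^{\boxtimes d})$ is the cohomology of the scheme of full flags of subsheaves of $\CP$, of colengths $1,\dots,d$. Lemma \ref{lem:IH} embeds $\fH_{\quot_d}$ in it by pullback. So $\Phi(f_k)$ pulls back to the nested scheme $\quot_{d-1,d}$, multiplies by $\lambda^k$, and pushes forward to $\quot_{d-1}\times C$. In $\Phi(e_k)$, the sum over the $d+1$ labels is the pushforward from $\quot_{d,d+1}$ to $\quot_{d+1}$. Indeed, both come from morphisms of intermediate extensions that agree over distinct points. The Gysin map records the new point in $C$. Hence $\Phi(e_k)$, $\Phi(f_k)$ and $\Phi(m_i)$ are the operators of \cite{MN}.

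\subsection{Products of two creation operators}\label{sub:ee}

On $V\otimes V$ we have $\Omega=\sigma$, so \eqref{eq:casimir} becomes the degenerate affine Hecke relation $\lambda_1\sigma-\sigma\lambda_2=\hbar$. It follows that $\sigma$ commutes with every symmetric polynomial $\varphi(\lambda_1,\lambda_2)$. Also $\sigma(e_0e_0)=e_0e_0$, since $R(e_0,e_0)$ vanishes for degree reasons. Therefore $\sigma$ acts by $-1$ on $(\lambda_1-\lambda_2-\hbar)\varphi\cdot e_0e_0$, and \eqref{eq:def} gives
\begin{equation}\label{eq:phi}
(\lambda_1-\lambda_2-\hbar)\,\varphi(\lambda_1,\lambda_2)\cdot e_0e_0=0\qquad\text{in }Y.
\end{equation}
For $V^*$, the same argument applies with the sign of $\hbar$ reversed. Taking $\varphi=\lambda_1^k\lambda_2^l+\lambda_1^l\lambda_2^k$ yields
\begin{align}
[e_{k+1},e_l]-[e_k,e_{l+1}]&=\hbar(e_ke_l+e_le_k),\label{eq:ee}\\
[f_l,f_{k+1}]-[f_{l+1},f_k]&=\hbar(f_kf_l+f_lf_k).\label{eq:ff}
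\end{align}

The commuting family of \cite{MN} comes from the Chern classes of $\CG$, which form a basis of $\kappa(V)$. Their generating polynomial is $c(\CG,z)=\big(\frac1{z-\lambda}e_0\big)m(z)$. By \eqref{eq:me},
\begin{equation}\label{eq:aa}
[c(\CG,z),c(\CG,w)]=\left(\frac{(w-z)(\lambda_1-\lambda_2-\hbar)}{\prod_{i=1}^2(z-\lambda_i)(w-\lambda_i)}\cdot e_0e_0\right)m(z)m(w),
\end{equation}
and this vanishes by \eqref{eq:phi}.

\subsection{The mixed relation}

Let $\eta\in\kappa(V\otimes V^*)$ be the image of $1$ under coevaluation. Write $\lambda_+$ and $\lambda_-$ for $\lambda$ acting on the factors $V$ and $V^*$. The operator $X=\lambda_+-\lambda_-$ commutes with $\sigma$ and kills $\eta$. Each $\lambda_+^a\eta$ commutes with $A$. On $V\otimes V^*$, the operator $-\Omega$ is evaluation followed by coevaluation. So \eqref{eq:casimir} gives
$$\sigma\lambda_\pm=\lambda_\pm\sigma+\hbar\,\eta\cdot\ev\qquad\text{on }\kappa(V^*\otimes V).$$
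Starting from $\sigma(f_0e_0)=e_0f_0$, which holds for degree reasons, we find
$$\sigma(f_le_k)=e_kf_l+\hbar\sum_{a+b=k+l-1}(\lambda_+^a\eta)\,s_b.$$
In $Y$, the left side equals $f_le_k+\hbar s_{k+l}$. Hence
\begin{equation}\label{eq:ef}
[e_k,f_l]=\hbar H_{k+l},\qquad h(z):=\sum_{n\ge0}\frac{H_n}{z^{n+1}}=\Big(1-\frac1{z-\lambda_+}\eta\Big)\frac1{m(z)}.
\end{equation}
Left multiplication by $m(z+\hbar)$ on $\kappa(V)$ is cup product with $(z-\lambda)c(\CG,z+\hbar)$. It follows that
$$P(z):=h(z)\,m(z)\,m(z+\hbar)$$
is a monic polynomial of degree $r$, whose coefficients commute with $A$.

We claim that $P(z)$ is central. By \eqref{eq:ee} we have $[e_1,e_0]=\hbar e_0^2$. Commute this with $f_n$, and then apply the derivation $X$ repeatedly. We obtain
$$[H_{n+1},e_k]-[H_n,e_{k+1}]=\hbar(H_ne_k+e_kH_n).$$
Since $H_0$ is a scalar, this says that $h(z)\,e_k=\big(\frac{z-\lambda+\hbar}{z-\lambda-\hbar}e_k\big)h(z)$. By \eqref{eq:me}, moving $m(z)m(z+\hbar)$ past $e_k$ produces the inverse factor. So $P(z)$ commutes with $e_k$. The argument for $f_k$ is the same, with all products reversed.

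As in Subsection \ref{sub:center}, the action of $P(z)$ is determined on $\vac$. Since $\kappa(V\otimes V^*)$ kills $\vac$, we get $\Phi(P(z))=c(\CP,z+K_C)$. Formulas \eqref{eq:me}, \eqref{eq:ee}, \eqref{eq:ff} and \eqref{eq:ef}, together with the commutativity of $A$, are the defining relations of $Y^r_\hbar(\mathfrak{sl}_2)$ for the polynomial $P(z)$. \qed

\begin{remark}
Formula \eqref{eq:casimir} gives explicit relations for other groups as well. Take $G=SO_{2n+1}$ and let $V$ be the standard representation of $\cG=Sp_{2n}$. The modifications are then parametrized by the quadric of isotropic lines. Let $e_0$ be its unit class, and set $e_k=X^ke_0$. For the usual normalization of $c$, the operator $\Omega-\sigma$ on $V\otimes V$ factors through the trivial representation, so it kills the image of $X_1+X_2$. Therefore \eqref{eq:phi} holds, with $X_i$ in place of $\lambda_i$, whenever $\varphi$ is divisible by $X_1+X_2$. This gives
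$$[e_{k+1},e_l]-[e_k,e_{l+1}]=\hbar(e_ke_l+e_le_k)+\big((-1)^k+(-1)^l\big)\hbar\,H'_{k+l}$$
for certain $H'_j\in\kappa(\Sym^2V)$. This has the form of the quadratic relation in the Drinfeld presentation of twisted Yangians \cite{LWZ}.
\end{remark}

\section{Commuting families and the proof of Theorem \ref{thm:classification}}

Suppose first that $(\cg,V)$ has the stated form. By \eqref{eq:reduction}, $Y$ is the tensor product over $\BC[\hbar]$ of the algebras of the summands. For $\mathfrak{gl}(V_j)$ we use \eqref{eq:aa}, and for $\mathfrak a$ any basis of weight vectors commutes. By \eqref{eq:action} the corresponding operators commute.

For the converse, we first pass from operators to Poisson brackets, and then find the constraints that these impose on the weights of $V$. Consider the Poisson algebra
$$B=\kappa(\Sym V)/\hbar=\BC[p_1,\dots,p_\ell,\alpha_1,\dots,\alpha_r].$$
View $\alpha=(\alpha_i)$ as the column of coordinates on $\BC^r$, and define matrices $T_k(s)$ on $\mathfrak s$ by $\{p_k,\alpha\}=T_k\,\alpha$. By \eqref{eq:classical}, $T_k(s)$ is the transpose of the matrix of $dp_k(s)$ in the basis $\alpha_i(s)$ of $V$. Since $V$ is faithful, $T_1(s),\dots,T_\ell(s)$ are linearly independent for each $s$.

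\subsection{The creation operators act faithfully}

Restricting $\Phi$ to a point of $C$ kills $\hbar$, and gives a representation $\Phi_{\mathrm{pt}}$ of $B$ on $\IH$.

\begin{lemma}\label{lem:faithful}
The representation $\Phi_{\mathrm{pt}}$ of $B$ is faithful.
\end{lemma}

\begin{proof}
Let $o\in\mathfrak s$ be the point where all the $p_k$ vanish. We first find a vector $v$ for which the $T_k(o)v$ are linearly independent. The fiber of $\kappa(V)/\hbar$ at $o$ is $\bigoplus_jIH^*(\overline\Gr_{\nu_j})$. On it, $\{p_k,-\}$ is cup product with $(p_k(E')-p_k(E))/\hbar$. The division is possible in the equivariant cohomology of $\overline\Gr_{\nu_j}$, because this is free over $A$ and the numerator vanishes modulo $\hbar$ at all torus-fixed points. Schubert varieties have affine pavings, so their cohomology is pure and embeds in their intersection cohomology. A nonzero linear combination of our cup products therefore does not kill the sum of the unit classes. By Poincar\'e duality, we may take for $v$ the functional given by pairing with this sum.

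Now let $\mathfrak k$ be the kernel of $\Phi_{\mathrm{pt}}$. Restricting \eqref{eq:action} to $C\times\{\mathrm{pt}\}$ shows that $\mathfrak k$ is a Poisson ideal. It lies in $\mathfrak m=(p_1,\dots,p_\ell)$, because the $\Phi_{\mathrm{pt}}(p_k)$ kill $\vac$, while the vectors $\Phi_{\mathrm{pt}}(\alpha^I)\vac$ are independent by Theorem \ref{thm:basis}. Suppose that $\mathfrak k\ne0$. Choose $f\in\mathfrak k$ of least $\mathfrak m$-adic order $n\ge1$, and let $f_n$ be its part of degree $n$ in the $p_k$. Since $\{f,\alpha_i\}\in\mathfrak k\subset\mathfrak m^n$, the terms of degree $n-1$ give
$$\sum_k\frac{\partial f_n}{\partial p_k}\,T_k(o)\,\alpha=0.$$
The vectors $T_k(o)\alpha$ are generically independent. Hence all $\partial f_n/\partial p_k$ vanish, a contradiction.
\end{proof}

\subsection{The weights of $V$}

Assume that $[\Phi_1(\alpha_i),\Phi_2(\alpha_j)]=0$ for all $i,j$. The Gysin map of the diagonal is injective, so \eqref{eq:action} and Lemma \ref{lem:faithful} give $\{\alpha_i,\alpha_j\}=0$ in $B$. The Jacobi identity for $p_l,\alpha_i,\alpha_j$ now reads
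$$\sum_k\frac{\partial T_l}{\partial p_k}v\wedge T_kv=0\qquad\text{for all }v\in\BC^r.$$
Wedging with all but one of the vectors $T_kv$, we get
$$\frac{\partial T_l}{\partial p_k}v\wedge T_1v\wedge\dots\wedge T_\ell v=0\qquad\text{for all }k,l.$$
So for fixed $v$, the span of the $T_k(s)v$ is constant on the Zariski open subset of $\mathfrak s$ where these vectors are independent.

Let $\ct\subset\cg$ be a Cartan subalgebra, and let $\mu_1,\dots,\mu_r$ be the weights of $V$, listed with multiplicity. Choose $s_0\in\mathfrak s$ conjugate to a regular $t_0\in\ct$ on which distinct weights take distinct values. Let $y_1,\dots,y_r$ be coordinates on $\BC^r$ which diagonalize the $T_k(s_0)$, with eigenvalues $\mu_i(dp_k(t_0))$. Define $T(s)$ by $\{c,\alpha\}=T\alpha$. It is a linear combination of the $T_k(s)$, and by \eqref{eq:classical} its eigenvalues are those of $s$ on $V$.

Suppose that all $y_i(v)$ are nonzero. The weights span $\ct^*$, so the vectors $T_k(s_0)v$ are independent. Their span then contains $T(s)v$ for generic $s$, and hence for all $s$. Every linear relation $\sum n_i\mu_i=0$ therefore gives an identity of rational functions of $v$:
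$$\sum_in_i\,\frac{y_i(T(s)v)}{y_i(v)}=0.$$
If $n_i\ne0$, the absence of a pole along $y_i=0$ forces $y_i\circ T(s)=\tau(s)\,y_i$ for some $\tau\in A_0$. View $\tau$ as a Weyl-invariant polynomial on $\ct$. It satisfies $\prod_j(\tau-\mu_j)=0$, so it is one of the weights. Evaluating at $t_0$ shows that $\tau=\mu_i$. Thus \emph{only Weyl-invariant weights occur in linear relations among $\mu_1,\dots,\mu_r$.}

Let $V_1,\dots,V_n$ be the irreducible summands of $V$ of dimension greater than one, and let $V'$ be the sum of the others. The extremal weights of $V_j$ are not Weyl-invariant, so they occur in no relation. Any other weight of $V_j$ would be a convex combination of them, so there is none. It follows that $\ct\subset\mathfrak{gl}(V)$ contains every diagonal matrix supported on $V_1\oplus\dots\oplus V_n$. The Lie algebra $\cg$ is stable under brackets with these matrices, so it is spanned by $\ct$ and by matrix units in the blocks $\mathfrak{gl}(V_j)$. Since $V_j$ is irreducible, any two of its weight lines are joined by a chain of such units. Taking brackets along these chains shows that $\mathfrak{gl}(V_j)\subset\cg$. The remaining summand of $\cg$ acts diagonally on $V'$, and Theorem \ref{thm:classification} is proved. \qed

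\end{document}
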